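\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\ih}{\emph{i.h.}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\esub}[2]{[#1\backslash #2]}
\newcommand{\msub}[2]{\{#1\backslash #2\}}
\newcommand{\bang}{{!}}
\newcommand{\der}{\mathop{\mathrm{der}}}
\newcommand{\Lc}[1]{\mathtt{L}\langle #1\rangle}
\newcommand{\Cc}[1]{\mathtt{C}\langle #1\rangle}
\newcommand{\fan}[3]{\langle\!\langle #1\rangle\!\rangle^{#2}_{#3}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tn}{\mathtt{n}}
\newcommand{\dB}{\mathtt{dB}}
\newcommand{\sbg}{\mathtt{s!}}
\newcommand{\dbg}{\mathtt{d!}}
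\newcommand{\kabs}{\mathtt{abs}}
\newcommand{\kapp}{\mathtt{app}}
\newcommand{\kbg}{\mathtt{bg}}
\newcommand{\kes}{\mathtt{es}}
\newcommand{\kdr}{\mathtt{dr}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\fate}{\mathsf{fate}}
\newcommand{\ES}{\mathsf{ES}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\Abs}{\mathsf{Abs}}
\newcommand{\Bang}{\mathsf{Bang}}
\newcommand{\dis}{\rightsquigarrow}
\newcommand{\without}{\setminus\!\!\setminus}
\newcommand{\cbn}[1]{#1^{\mathsf{cbn}}}
\newcommand{\cbv}[1]{#1^{\mathsf{cbv}}}

\begin{document}

\begin{frontmatter}
\title{Exact Bounds for All Reductions of the Bang Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tight type systems read the cost of evaluation off a type derivation. For the
Bang Calculus they give exact bounds for weak reduction, where all paths to
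normal form are equally long. Strong reduction, which also works under bangs,
has paths of very different lengths, because a step performed before a
duplication is paid for only once.

We define a non-idempotent intersection type system that measures all these
paths. The counters of the tight derivations of a term are exactly the costs of
its finite strong reduction sequences, split by rule and by depth, together with
the size of the term reached. In particular, the system gives the exact length
of the \emph{shortest} reduction to normal form, as well as that of the longest
reduction. Its rules are syntax-directed, its counters are additive, and it
mentions no strategy. The known weak bounds are the case of depth zero. The
result transfers to strong Call-by-Name, to strong Call-by-Value, and to
ordinary $\beta$-reduction.
\end{abstract}
\end{frontmatter}

\section{Introduction}

{\bf The Bang Calculus.}
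The Bang Calculus~\cite{Ehrhard16,EG16} is an untyped core of Levy's
Call-by-Push-Value~\cite{Levy04}. Only terms of the form $\bang t$ may be copied
or erased, and suitable placements of bangs encode both Call-by-Name (CBN) and
Call-by-Value (CBV). We work with the $\lambda!$-calculus of Bucciarelli, Kesner,
R\'ios and Viso~\cite{BKRV}, which has explicit substitutions and reduces at a
distance~\cite{AK10}. Reduction is \emph{weak} if it never enters a bang, and
\emph{strong} if it is unrestricted.

{\bf Tight Types.}
Non-idempotent intersection types~\cite{Gardner94} have been used to measure
evaluation since the work of de Carvalho~\cite{Carvalho18}. In a \emph{tight}
system~\cite{AGK18}, judgements carry counters, and these are exact whenever the
final judgement has a prescribed form. The main theorem of~\cite{BKRV} is of
this kind. It says that a term has a tight derivation with counters $(b,e,s)$ in
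their system $\mathcal{E}$ if and only if it weakly reduces, in $b$
multiplicative and $e$ exponential steps, to a weakly clash-free normal form of
size $s$. Strong reduction is left there for future work.

{\bf The Difficulty with Strong Reduction.}
All weak reductions of a term to normal form have the same length, so there is
a single number to compute. This fails under bangs. Let
\[
q_0 = y, \qquad q_{n+1} = (x\,x)\esub{x}{\bang q_n}.
\]
Weak reduction copies $q_n$ before evaluating it, and takes $2^n-1$ steps to
normalise $q_n$. Working from the inside reaches the same normal form in $n$
steps. The usual typing rule for $\bang u$ has one independent premise for each
copy of $u$, and adds their counters. It therefore charges the work on $u$ once
per copy, and system $\mathcal{E}$ reports $2^n-1$. To report $n$, a type system
must be able to say that several copies share a step. It must also refuse to say
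so when no reduction sequence achieves that sharing.

\subsection{Contributions and Related Works}

{\bf Exact Bounds for All Reductions.}
We introduce a type system $\Sys$ and prove (Theorem~\ref{t:main}) that, for
every term $t$,
\[
\{X \mid t \text{ has a tight derivation with counter } X\}
=
\{\cost(\rho)+\pr(p) \mid \rho : t \twoheadrightarrow p\}.
\]
Here $\rho$ ranges over \emph{all} finite strong reduction sequences. The
multiset $\cost(\rho)$ records the rule and the depth of each step, and $\pr(p)$
records the constructors, redexes and clashes of $p$. The equivalence
of~\cite{BKRV} thus extends from weak reduction to arbitrary strong reductions,
the two exponential rules are counted separately, and clashes need not be
excluded. The shortest and the longest reductions are measured by the least and
the greatest counters (Corollary~\ref{c:strong}), and the weak bounds are
recovered at depth zero (Corollary~\ref{c:weak}). We obtain corresponding results
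for strong CBN and CBV (Theorem~\ref{t:cbnv}) and for $\beta$-reduction
(Theorem~\ref{t:beta}).

{\bf The Type System.}
The content of a bang is typed only once. Its copies are described by an
ordered, non-associative intersection, which we call a \emph{fan}. An arrow
outside a fan stands for one step performed before the copying, while a fan of
arrows stands for one step in each copy. Types contain neither terms nor
positions, and a derivation does not list its steps in any order. The soundness
proof has to find an order in which all the claimed sharing really takes place.

{\bf Earlier Bounds.}
Kesner and Viso~\cite{KV22} relate the tight typings of weak $\lambda!$, head CBN
and open CBV. Arrial, Guerrieri and Kesner~\cite{AGK24} study the rewriting theory
of strong $\lambda!$. Exact bounds for strong reduction are known in neighbouring
calculi, each time for a distinguished kind of reduction. These include
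leftmost-outermost reduction~\cite{AGK18}, stratified cut
elimination~\cite{CPT11}, the external CBV strategy~\cite{AGL21}, and reductions
of maximal length~\cite{BL13,CT16,AGK18}. The systems for
Call-by-Need~\cite{AGL19} and useful CBV~\cite{BKM26} account for the sharing
performed by one fixed evaluation mechanism. Carlier and Wells~\cite{CW04} match
$\beta$-steps with the steps of a type \emph{inference} procedure, rather than
with counters of the resulting derivation. To our knowledge, no earlier
intersection type system has counters that capture all reduction lengths, or the
shortest one, even for the $\lambda$-calculus.

{\bf Borrowed Ideas.}
Tight constants and the split between consuming and persistent rules come
from~\cite{AGK18,KV20,BKRV}. Fans, their levels, and the way they cross
abstractions and applications are inspired by Lamping's sharing
graphs~\cite{Lamping90}. Typing a term once for a whole family of uses is the
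idea behind indexed Linear Logic~\cite{BE01}. Non-associative intersections are
used in~\cite{DR13} to bound reduction lengths, and~\cite{GHP21} studies how
algebraic laws on intersections govern a calculus with explicit sharing.

\medskip
{\bf Road-map.}
Sec.~\ref{s:bang} recalls the calculus and defines the quantities to be measured.
Sec.~\ref{s:system} presents system $\Sys$. Sec.~\ref{s:exact} proves its
soundness and completeness. Sec.~\ref{s:cbnv} treats CBN, CBV and
$\beta$-reduction, and Sec.~\ref{s:conclusion} concludes.

\section{Strong Reduction in the Bang Calculus}
\label{s:bang}

The syntax is that of~\cite{BKRV}:
\begin{center}
\begin{tabular}{rrcl}
\textbf{(Terms)} & $t,u,s,r$ & $::=$ &
$x \mid t\,u \mid \lambda x.t \mid \bang t \mid \der t \mid t\esub{x}{u}$\\
\textbf{(List Contexts)} & $\mathtt{L}$ & $::=$ &
$\Box \mid \mathtt{L}\esub{x}{t}$
\end{tabular}
\end{center}
The \emphdef{closure} $t\esub{x}{u}$ has \emph{body} $t$ and \emph{argument} $u$,
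and binds $x$ in its body. Terms are taken up to $\alpha$-conversion. Bound
variables are chosen distinct from each other and from the free ones, and
$t\msub{x}{u}$ is meta-level substitution. The letter $\mathtt{C}$ ranges over
arbitrary one-hole contexts. By \emph{subterm} we always mean an occurrence, and
its \emphdef{depth} is the number of bangs strictly above it.

\emphdef{Strong reduction} $\to$ is the closure under all contexts of the
capture-free rules
\[
\begin{array}{rcl}
\Lc{\lambda x.s}\,u & \mapsto_{\dB} & \Lc{s\esub{x}{u}}\\
s\esub{x}{\Lc{\bang u}} & \mapsto_{\sbg} & \Lc{s\msub{x}{u}}\\
\der \Lc{\bang u} & \mapsto_{\dbg} & \Lc{u}.
\end{array}
\]
We write $\rho : t \twoheadrightarrow p$ for a finite, possibly empty, reduction
sequence. The depth of a step is the depth of its redex. \emphdef{Weak reduction}
consists of the steps of depth $0$.

\paragraph{{\bf Counters}}
The \emphdef{head} $\hd(t)$ is $\ta$ if $t=\Lc{\lambda x.s}$, is $\tb$ if
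$t=\Lc{\bang s}$, and is $\tn$ otherwise. For $d\in\mathbb{N}$ and
$c,c'\in\{\ta,\tb,\tn\}$ we consider the following symbols:
\begin{center}
\begin{tabular}{rl}
\textbf{(Step Tokens)} & $\dB_d \mid \sbg_d \mid \dbg_d$\\
\textbf{(Node Tokens)} &
$\kabs_d \mid \kbg_d \mid \kapp_d(c,c') \mid \kes_d(c) \mid \kdr_d(c)$
\end{tabular}
\end{center}
A \emphdef{counter} $X$ is a finite multiset of tokens. We write $+$ for multiset
union and $0$ for the empty counter, and we identify a token with its singleton.
The counter $\cost(\rho)$ has one token $R_d$ for each step of $\rho$ that uses
rule $R$ at depth $d$. The \emphdef{profile} of a term is $\pr(t)=\pr_0(t)$, where
\[
\begin{array}{rcl}
\pr_d(x) &=& 0\\
\pr_d(\lambda x.t) &=& \kabs_d+\pr_d(t)\\
\pr_d(\bang t) &=& \kbg_d+\pr_{d+1}(t)\\
\pr_d(t\,u) &=& \kapp_d(\hd(t),\hd(u))+\pr_d(t)+\pr_d(u)\\
\pr_d(t\esub{x}{u}) &=& \kes_d(\hd(u))+\pr_d(t)+\pr_d(u)\\
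\pr_d(\der t) &=& \kdr_d(\hd(t))+\pr_d(t).
\end{array}
\]
The \emphdef{size} of $t$ is the number of tokens in $\pr(t)$, that is, its number
of constructors other than variables. The redexes of $t$ correspond to the
\emphdef{redex tokens} $\kapp_d(\ta,c)$, $\kes_d(\tb)$ and $\kdr_d(\tb)$. Its
clashes, in the sense of~\cite{BKRV}, correspond to the \emphdef{clash tokens}
$\kapp_d(\tb,c)$, $\kapp_d(c,\ta)$, $\kes_d(\ta)$ and $\kdr_d(\ta)$. So the
profile tells, depth by depth, how large a term is, whether it is normal, and
whether it contains a clash.

\begin{example}
\label{ex:t0}
The term $t_0=(x\,x)\esub{x}{\bang\der(\bang y)}$ has the reductions
\[
\begin{array}{l}
t_0 \to (x\,x)\esub{x}{\bang y} \to y\,y,\\
t_0 \to \der(\bang y)\,\der(\bang y) \to y\,\der(\bang y) \to y\,y,
\end{array}
\]
of costs $\dbg_1+\sbg_0$ and $\sbg_0+\dbg_0+\dbg_0$ respectively. The profile of
the normal form is $\kapp_0(\tn,\tn)$.
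\end{example}

\begin{remark}[Derelictions as Closures]
\label{r:der}
In Sec.~\ref{s:system} and~\ref{s:exact} the proofs treat $\der t$ as a
\emph{marked} closure $z\esub{z}{t}$, with $z$ fresh, for which the tokens $\dbg$
and $\kdr$ replace $\sbg$ and $\kes$. Nothing is lost by doing so. The head of
$z\esub{z}{t}$ is $\tn$, and rule $\sbg$ sends $z\esub{z}{\Lc{\bang u}}$ to
$\Lc{u}$. The body of a marked closure stays equal to $z$ until that closure is
fired, so a marked closure never belongs to the list $\mathtt{L}$ of a redex.
\end{remark}

\section{The Type System $\Sys$}
\label{s:system}

In the following grammars $d\in\mathbb{N}$, $n\geq 0$, $1\leq\ell\leq d$ and
$c\in\{\ta,\tb,\tn\}$.
\begin{center}
\begin{tabular}{rrcl}
\textbf{(Fates)} & $F$ & $::=$ & $d \mid \fan{F_1,\dots,F_n}{\ell}{d}$\\
\textbf{(Multisets)} & $M,N$ & $::=$ & $[\sigma_1,\dots,\sigma_n]$\\
\textbf{(Ports)} & $\pi$ & $::=$ &
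$c_d \mid M_F \mid \fan{\pi_1,\dots,\pi_n}{\ell}{d}$\\
\textbf{(Types)} & $\sigma,\tau$ & $::=$ &
$c_d \mid M_F \mid \pi\to\tau \mid \fan{\sigma_1,\dots,\sigma_n}{\ell}{d}$
\end{tabular}
\end{center}
The four kinds of types are \emphdef{constants}, \emphdef{multiset types},
\emphdef{arrows} and \emphdef{fans}. Ports are particular types, and are never
arrows. Every type has a fate:
\[
\begin{array}{c}
\fate(c_d)=d \qquad \fate(M_F)=F \qquad \fate(\pi\to\tau)=\fate(\tau)\\[3pt]
\fate(\fan{\sigma_1,\dots,\sigma_n}{\ell}{d})
=\fan{\fate(\sigma_1),\dots,\fate(\sigma_n)}{\ell}{d}.
\end{array}
\]
An arrow $\pi\to\tau$ may be formed only if $\fate(\pi)=\fate(\tau)$. The fates
$d$ and $\fan{\dots}{\ell}{d}$ have \emphdef{depth} $d$, and the depth of a type is
that of its fate.

Informally, a type predicts the next event at a position of a term. The constant
$c_d$ says that nothing more happens: the position ends at depth $d$ and holds a
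term of head $c$. An arrow announces a $\dB$-step. The type $M_F$ announces that
a bang is consumed, and $M$ describes its copies. The fan
$\fan{\sigma_1,\dots,\sigma_n}{\ell}{d}$ says that the $\ell$-th of the $d$
enclosing bangs, counted from the outside, is consumed first. The position then
has $n$ copies, of types $\sigma_1,\dots,\sigma_n$, and the case $n=0$ is erasure.
A fate retains only the copying. The annotation in $M_F$ is needed because the
list $\mathtt{L}$ in $\Lc{\bang u}$ outlives the bang.

The fan $\sigma=\fan{\sigma_1,\dots,\sigma_n}{\ell}{d}$ has \emphdef{level}
$\ell$, \emphdef{shape} $(\ell,n)$ and components $\sigma|_i=\sigma_i$. A
multiset has shape $(\ell,n)$ if all its elements are fans of that shape, and
then $M|_i$ is defined elementwise. \emphdef{Typing contexts} $\Gamma,\Delta,\Theta$
map variables to multisets, almost all empty. Notions about multisets extend to
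them pointwise, and $\Gamma\without x$ is $\Gamma$ with $x$ sent to $[\,]$.

\paragraph{{\bf Binding}}
A binder of depth $d$ is copied along with the $d$ bangs that enclose it. Deeper
bangs may copy the occurrences of its variable without copying the binder.
Accordingly, we allow a fan of level greater than $d$ to be \emphdef{dissolved}:
\[
M+[\fan{\sigma_1,\dots,\sigma_n}{\ell}{e}] \;\dis_d\; M+[\sigma_1,\dots,\sigma_n]
\qquad\text{if } \ell>d.
\]
The relation $\dis_d$ terminates. It is confluent because it acts on each element
independently. If $d'\leq d$, it is contained in $\dis_{d'}$. We write $\dis_d^*$
for its reflexive-transitive closure. Note that if $M$ has shape $(\ell,n)$ with
$\ell>d$, then
\begin{equation}
\label{e:dissolve}
M \dis_d^* M|_1+\dots+M|_n .
\end{equation}

\begin{definition}
Let $\pi$ be a port of depth $d$. By induction on $\pi$, we say that $M\lhd\pi$
holds if $M\dis_d^* N$ for some $N$ such that one of the following holds:
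\begin{itemize}
\item[(B1)] $\pi$ is a constant and every element of $N$ has the form $\tn_e$;
\item[(B2)] $\pi=N_F$ for some $F$;
\item[(B3)] $\pi$ and $N$ have the same shape $(\ell,n)$, and
$N|_i\lhd\pi|_i$ for $1\leq i\leq n$.
\end{itemize}
\end{definition}

\begin{lemma}[Binding]
\label{l:binding}
Let $\pi$ be a port of depth at most $d$, and let $M\dis_d^*M'$.
\begin{enumerate}
\item If $M'\lhd\pi$, then $M\lhd\pi$.
\item If $\pi$ is not a multiset type and $M\lhd\pi$, then $M'\lhd\pi$.
\item If $\pi$ is not a multiset type and $M\lhd\pi$, then every element of $M$
is a fan or a constant $\tn_e$.
\item If $M$ and $\pi$ have the same shape $(\ell,n)$, then $M\lhd\pi$ iff
$M|_i\lhd\pi|_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d'$ be the depth of $\pi$, so that $M\dis_{d'}^*M'$. Item 1 follows by
transitivity. In (B1) and (B3) the multiset $N$ is $\dis_{d'}$-normal, because the
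level of a fan of depth $d'$ is at most $d'$. Hence $N$ is the common normal form
of $M$ and $M'$, which gives item 2. An element of $M$ that is not a fan belongs
to $N$, which gives item 3. In item 4, $M$ is already $\dis_{d'}$-normal, so
$N=M$.
\end{proof}

\paragraph{{\bf Typing Rules}}
A port determines the tokens due to a closure whose argument has that type:
\[
\ES(c_d)=\kes_d(c) \qquad \ES(M_F)=\sbg_d \qquad
\ES(\fan{\pi_1,\dots,\pi_n}{\ell}{d})=\textstyle\sum_i \ES(\pi_i),
\]
where, in the second equation, $d$ is the depth of $F$. The counter $\DR(\pi)$ is
defined in the same way, with $\kdr$ and $\dbg$ in place of $\kes$ and $\sbg$.

System $\Sys$ is given in Figure~\ref{f:system}. It uses three inductively defined
relations $\App$, $\Abs$ and $\Bang$ on types and counters. Their consuming and
persistent clauses are modelled on the rules of system $\mathcal{E}$. Their fan
clauses postpone the choice between these two until after a duplication. Rule
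$(\mathtt{dr})$ is the combination of $(\mathtt{ax})$ and $(\mathtt{es})$ for a
marked closure, so Remark~\ref{r:der} applies to derivations too.

\begin{figure}[t]
\centering\small
$\begin{array}{c}
\textbf{Consuming Clauses}\quad(\tau \text{ and } F \text{ of depth } d)\\[4pt]
\App(\pi\to\tau,\ \pi,\ \tau;\ \dB_d+\ES(\pi))
\qquad
\Abs(\pi,\ \tau,\ \pi\to\tau;\ 0)\\[4pt]
\Bang(\fan{\sigma_1,\dots,\sigma_n}{d+1}{d+1},\ [\sigma_1,\dots,\sigma_n]_F;\ 0)
\\[10pt]
\textbf{Persistent Clauses}\\[4pt]
\App(c_d,c'_d,\tn_d;\ \kapp_d(c,c'))
\qquad
\Abs(\tn_d,c_d,\ta_d;\ \kabs_d)
\qquad
\Bang(c_{d+1},\tb_d;\ \kbg_d)
\\[10pt]
\textbf{Fan Clauses}\quad(n\geq 0,\ 1\leq\ell\leq d,\ \mathsf{R}\in\{\App,\Abs\})
\\[6pt]
\dfrac{(\mathsf{R}(\sigma_i,\sigma'_i,\tau_i;Z_i))_{1\leq i\leq n}}
{\mathsf{R}(\fan{\vec\sigma}{\ell}{d},\fan{\vec\sigma'}{\ell}{d},
\fan{\vec\tau}{\ell}{d};\ \sum_i Z_i)}
\qquad
\dfrac{(\Bang(\sigma_i,\tau_i;Z_i))_{1\leq i\leq n}}
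{\Bang(\fan{\vec\sigma}{\ell}{d+1},\fan{\vec\tau}{\ell}{d};\ \sum_i Z_i)}
\\[18pt]
\textbf{Typing Rules}\\[6pt]
\dfrac{}{x:[\sigma]\vdash^{0}x:\sigma}\,(\mathtt{ax})
\qquad
\dfrac{\Gamma\vdash^X t:\sigma\quad \Delta\vdash^Y u:\pi\quad
\App(\sigma,\pi,\tau;Z)}
{\Gamma+\Delta\vdash^{X+Y+Z}t\,u:\tau}\,(\mathtt{app})
\\[16pt]
\dfrac{\Gamma\vdash^X t:\tau\quad \Gamma(x)\lhd\pi\quad \Abs(\pi,\tau,\sigma;Z)}
{\Gamma\without x\vdash^{X+Z}\lambda x.t:\sigma}\,(\mathtt{abs})
\qquad
\dfrac{\Gamma\vdash^X t:\sigma\quad \Bang(\sigma,\tau;Z)}
{\Gamma\vdash^{X+Z}\bang t:\tau}\,(\mathtt{bg})
\\[16pt]
\dfrac{\Gamma\vdash^X t:\tau\quad \Delta\vdash^Y u:\pi\quad \Gamma(x)\lhd\pi\quad
\fate(\pi)=\fate(\tau)}
{(\Gamma\without x)+\Delta\vdash^{X+Y+\ES(\pi)}t\esub{x}{u}:\tau}\,(\mathtt{es})
\\[16pt]
\dfrac{\Gamma\vdash^X t:\pi\quad [\tau]\lhd\pi\quad \fate(\pi)=\fate(\tau)}
{\Gamma\vdash^{X+\DR(\pi)}\der t:\tau}\,(\mathtt{dr})
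\end{array}$
\caption{System $\Sys$ for the $\lambda!$-calculus.}
\label{f:system}
\end{figure}

\begin{definition}
A derivation of $\Gamma\vdash^X t:\sigma$ is \emphdef{tight} if $\sigma$ is a
constant of depth $0$ and $\Gamma(x)\lhd\tn_0$ for every variable $x$.
\end{definition}

\begin{example}
\label{ex:t0-typed}
Let $\nu=\fan{\tn_0,\tn_0}{1}{1}$ and $G=\fate(\nu)$. The table gives the types
of the subterms of $t_0$ in two tight derivations.
\[
\begin{array}{c|c|c}
t_0,\ \ x\,x,\ \ x & \tn_0 & \tn_0\\
\bang\der(\bang y) & [\tn_0,\tn_0]_0 & [\tn_0,\tn_0]_0\\
\der(\bang y) & \nu & \nu\\
\bang y & [\nu]_G & \fan{[\tn_0]_0,[\tn_0]_0}{1}{1}\\[2pt]
y & \fan{\nu}{2}{2} & \fan{\fan{\tn_0}{1}{1},\fan{\tn_0}{1}{1}}{1}{2}
\end{array}
\]
In both derivations the application contributes $\kapp_0(\tn,\tn)$ and the closure
contributes $\sbg_0$. The dereliction contributes $\dbg_1$ in the first and
$\dbg_0+\dbg_0$ in the second. These are the two reductions of
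Example~\ref{ex:t0}.
\end{example}

A derivation has exactly one judgement for each subterm, which gives a convenient
way to describe it. A \emphdef{binder} is an abstraction or a closure, and its
\emph{scope} is its body. Its \emphdef{port} is the $\pi$ of its typing rule. Its
\emphdef{load} is the multiset of the types of the occurrences that it binds,
namely the $\Gamma(x)$ of that rule. In a tight derivation we regard each free
variable as bound at the root by a fictitious binder with port $\tn_0$.

A tight derivation is then an assignment of types to subterms, and of ports to
binders, such that the root has a constant type of depth $0$, every load is
related by $\lhd$ to its port, and the other side conditions hold at each node.
Its counter is the sum of the contributions of the nodes.

\begin{lemma}[Depth]
\label{l:depth}
In a tight derivation, the type of a subterm of depth $d$ has depth $d$, and so
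does the port of a binder of depth $d$.
\end{lemma}

\begin{proof}
We proceed from the root. In each clause of $\Bang$, the depth of the first type
exceeds that of the second by one. In each clause of $\App$ and $\Abs$, and in
rule $(\mathtt{es})$, all the types have the same depth.
\end{proof}

A binder is \emphdef{live} if it is an abstraction whose type is an arrow, or a
closure whose port is a multiset type. All other binders, including the fictitious
ones, are \emphdef{inert}. The port of an inert binder is never a multiset type:
for an abstraction, the persistent and fan clauses make it a constant or a fan.

Derivations of the same term can always be merged under a fan. They can be
separated again when they share no step.

\begin{lemma}[Merge]
\label{l:merge}
Let $1\leq\ell\leq e$ and $n\geq0$. If $\Gamma_i\vdash^{X_i}t:\sigma_i$ is derivable
for $1\leq i\leq n$, then so is
$\Gamma\vdash^{\sum_iX_i}t:\fan{\sigma_1,\dots,\sigma_n}{\ell}{e}$, for some
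$\Gamma$ of shape $(\ell,n)$ with $\Gamma|_i=\Gamma_i$.
\end{lemma}

\begin{proof}
By induction on $t$, for all $e\geq\ell$. The given derivations all end with the
same rule.
\begin{itemize}
\item If $t$ is a variable, use $(\mathtt{ax})$.
\item If $t$ is an application, use the \ih\ with $e$ on both subterms, and then
the fan clause of $\App$.
\item If $t=\bang s$, use the \ih\ with $e+1$, and then the fan clause of $\Bang$.
\item If $t=\lambda x.s$, the \ih\ with $e$ types $s$ in a context $\Gamma'$ of
shape $(\ell,n)$. Let $\pi_1,\dots,\pi_n$ be the given ports and
$\pi=\fan{\pi_1,\dots,\pi_n}{\ell}{e}$. Since $\Gamma'(x)|_i\lhd\pi_i$ for all $i$,
Lemma~\ref{l:binding}(4) gives $\Gamma'(x)\lhd\pi$. Conclude with the fan clause
of $\Abs$.
\item If $t=s\esub{x}{u}$, use the \ih\ with $e$ on $s$ and on $u$. The latter gets
the type $\pi$ defined as in the previous case, and the binding condition follows
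in the same way. The two fates agree component by component, and
$\ES(\pi)=\sum_i\ES(\pi_i)$. The same holds for $\DR$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Split]
\label{l:split}
Consider a derivation of $\Gamma\vdash^Xt:\sigma$, where $\sigma$ has shape
$(\ell,n)$. Assume that no subterm of $t$ has an arrow type and that no binder of
$t$ is live. Then $\Gamma$ has shape $(\ell,n)$, and there are derivations of
$\Gamma|_i\vdash^{X_i}t:\sigma|_i$, for $1\leq i\leq n$, with $X=\sum_iX_i$.
\end{lemma}

\begin{proof}
By induction on $t$. The case of a variable is immediate.

If $t$ is an abstraction or a bang, only the fan clause can give it a fan type.
The same is true of an application, since the consuming clause would give an arrow
type to its left subterm. In these three cases the premises, and the port if there
is one, have shape $(\ell,n)$. We apply the \ih\ to the premises, and rebuild the
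last rule in each component with the $i$-th premise of the fan clause. For an
abstraction, the binding conditions are given by Lemma~\ref{l:binding}(4).

If $t$ is a closure, its port $\pi$ satisfies $\fate(\pi)=\fate(\sigma)$, so it is
not a constant. It is not a multiset type, since $t$ is inert. Hence $\pi$ has
shape $(\ell,n)$ and $\fate(\pi|_i)=\fate(\sigma|_i)$. We conclude by the \ih\ on
both subterms, Lemma~\ref{l:binding}(4), and the additivity of $\ES$ and $\DR$.
\end{proof}

\begin{lemma}[Substitution and Anti-Substitution]
\label{l:subst}
Let $x$ not be free in $u$. The judgement $\Theta\vdash^Z s\msub{x}{u}:\tau$ is
derivable iff there are derivations of $\Gamma\vdash^Xs:\tau$, with
$\Gamma(x)=[\tau_1,\dots,\tau_m]$, and of $\Delta_j\vdash^{Y_j}u:\tau_j$ for
$1\leq j\leq m$, such that $\Theta=(\Gamma\without x)+\sum_j\Delta_j$ and
$Z=X+\sum_jY_j$.
\end{lemma}

\begin{proof}
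The axioms for $x$ in a derivation for $s$ correspond to the $m$ occurrences of
$x$. Replace them by the derivations for $u$ or, conversely, replace the
subderivations for the copies of $u$ by axioms. No type changes. No load of a
binder of $s$ changes, since these binders capture no variable of $u$.
\end{proof}

\section{Exact Bounds for All Reductions}
\label{s:exact}

\paragraph{{\bf Soundness}}
Subject reduction cannot hold for an arbitrary step with the counter decreasing by
one, since the step may duplicate work that the derivation counts only once. We
identify two kinds of steps for which it does hold. We then show that one of them
is available as long as some binder is live.

\begin{lemma}[Inert Subterms]
\label{l:inert}
Let $r$ be a subterm in a tight derivation. Assume that the binders inside $r$,
and the binders of the free variables of $r$, are all inert. Then no subterm of
$r$ has an arrow type. Moreover, if $r$ has a multiset type, then $r=\Lc{\bang u}$.
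\end{lemma}

\begin{proof}
By Lemma~\ref{l:binding}(3), the type of every variable occurrence in $r$ is a fan
or a constant. The first claim now follows by induction on the subterms of $r$.
Inert abstractions and bangs do not have arrow types. A closure has the type of
its body. An application can get an arrow type only from the consuming clause,
which requires an arrow type for its left subterm.

For the second claim, write $r=\Lc{r_0}$ where $r_0$ is not a closure. Then $r_0$
has a multiset type, so it is neither a variable nor an abstraction. It is not an
application either, because the consuming clause is excluded by the first claim.
So $r_0$ is a bang.
\end{proof}

\begin{lemma}[No Live Binder]
\label{l:nolive}
If a tight derivation for $t$ has no live binder, then its counter is $\pr(t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:inert}, no subterm has an arrow type. We show from the root that
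all types are constants. An application, abstraction or bang of constant type must
use the persistent clause, so its premises have constant types. A closure of
constant type has a port whose fate is an integer and which is not a multiset type,
so this port is a constant.

By Lemmas~\ref{l:binding}(3) and~\ref{l:depth}, a variable occurrence of depth $d$
then has type $\tn_d$. Going back up from the leaves, each subterm $r$ of depth $d$
has type $\hd(r)_d$, and each node contributes exactly its token in $\pr(t)$.
\end{proof}

\begin{lemma}[Multiplicative Subject Reduction]
\label{l:sr-m}
Consider a tight derivation for $\Cc{\Lc{\lambda x.s}\,u}$ with counter $X$, in
which the displayed abstraction is live and has depth $d$. Then
$\Cc{\Lc{s\esub{x}{u}}}$ has a tight derivation with a counter $X'$ such that
$X=X'+\dB_d$. The new closure inherits the port of the abstraction, and every other
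binder keeps its port and remains live or inert as before.
\end{lemma}

\begin{proof}
Let $\pi\to\tau$ be the type of $\lambda x.s$, and hence of $\Lc{\lambda x.s}$. The
abstraction and the application both use the consuming clause. So $s$ and the
application have type $\tau$, while $\pi$ is both the type of $u$ and the port of
the abstraction.

In the reduct, give the type $\tau$ to $s\esub{x}{u}$ and to the closures of
$\mathtt{L}$, and keep all other types. The conditions on fates hold because
$\fate(\pi)=\fate(\tau)=\fate(\pi\to\tau)$. No load changes, since $\mathtt{L}$
binds no variable of $u$. The application contributed $\dB_d+\ES(\pi)$, by
Lemma~\ref{l:depth}, and the abstraction contributed $0$. The new closure
contributes $\ES(\pi)$.
\end{proof}

A closure is \emphdef{ready} if it is live, every binder inside its argument is
inert, and every binder that has the closure in its scope is inert.

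\begin{lemma}[Exponential Subject Reduction]
\label{l:sr-e}
Consider a tight derivation for $\Cc{s\esub{x}{r}}$ with counter $X$, in which the
displayed closure is ready and has depth $d$. Then $r=\Lc{\bang u}$, and
$\Cc{\Lc{s\msub{x}{u}}}$ has a tight derivation with a counter $X'$ such that
$X=X'+\sbg_d$. If the closure is marked, then $X=X'+\dbg_d$ instead.
\end{lemma}

\begin{proof}
Let $\tau$ be the type of $s$ and $M_F$ the port of the closure. Then
$F=\fate(\tau)$, and $F$ has depth $d$. By Lemma~\ref{l:inert}, $r=\Lc{\bang u}$
and no subterm of $u$ has an arrow type. The subterm $\bang u$ has type $M_F$, so
it uses the consuming clause, with a premise
\[
\Theta\vdash^Yu:\fan{\sigma_1,\dots,\sigma_n}{d+1}{d+1}
\qquad\text{where } M=[\sigma_1,\dots,\sigma_n].
\]
Lemma~\ref{l:split} gives derivations of $\Theta|_i\vdash^{Y_i}u:\sigma_i$ with
$Y=\sum_iY_i$. Put $\Theta^\circ=\sum_i\Theta|_i$. By~\eqref{e:dissolve},
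$\Theta\dis_d^*\Theta^\circ$.

The load of the closure need not be $M$. It only dissolves to $M$, so the
derivations for $u$ must be regrouped before they are substituted.

\emph{Claim.} If $[\tau_1,\dots,\tau_m]\dis_d^*M$, then there are derivations of
$\Delta_j\vdash^{Z_j}u:\tau_j$ with $\sum_jZ_j=Y$ and
$\sum_j\Delta_j\dis_d^*\Theta^\circ$.

We argue by induction on the number of dissolution steps. If there is none, take
the derivations just obtained. Otherwise, the first step replaces some fan
$\tau_j$ of level $\ell>d$ by its components. The \ih\ gives derivations for these
components and for the remaining elements. Lemma~\ref{l:merge} merges those for
the components into one derivation of type $\tau_j$, with the same total counter.
By~\eqref{e:dissolve}, its context dissolves under $\dis_d^*$ to the sum of the
merged contexts. This proves the claim.

Apply the claim to the load of the closure, and use Lemma~\ref{l:subst} to give
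$s\msub{x}{u}$ the type $\tau$. Give the type $\tau$ also to the closures of
$\mathtt{L}$, and keep all the remaining types and ports. The conditions on fates
in $\mathtt{L}$ still hold, since $\fate(M_F)=\fate(\tau)$. The hole of
$\mathtt{C}$ still has type $\tau$.

It remains to check the binder of each free variable $y$ of $u$. This binder lies
in $\mathtt{L}$, lies in $\mathtt{C}$, or is fictitious. In every case it is inert
and, by Lemma~\ref{l:depth}, its port $\pi$ has depth at most $d$. For some $N$, its
load has changed from $N+\Theta(y)$ to $N+\sum_j\Delta_j(y)$, and
\[
N+\Theta(y)\ \dis_d^*\ N+\Theta^\circ(y),
\qquad
N+\textstyle\sum_j\Delta_j(y)\ \dis_d^*\ N+\Theta^\circ(y).
\]
Lemma~\ref{l:binding}(2) gives $N+\Theta^\circ(y)\lhd\pi$, and then
Lemma~\ref{l:binding}(1) gives $N+\sum_j\Delta_j(y)\lhd\pi$. So the new derivation
is tight. The consumed bang contributed $0$, and the only contribution lost is
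that of the closure, which is $\sbg_d$, or $\dbg_d$ if it is marked.
\end{proof}

\begin{lemma}[Progress]
\label{l:progress}
In a tight derivation, the following hold.
\begin{enumerate}
\item If $\lambda x.s$ is live, then the largest subterm of the form
$\Lc{\lambda x.s}$ around it is the left subterm of an application or the body of a
live abstraction.
\item If some binder is live, then Lemma~\ref{l:sr-m} or Lemma~\ref{l:sr-e} applies.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The subterm $\Lc{\lambda x.s}$ has an arrow type, so it is not the whole term.
It is not the argument of an application or of a closure, since ports are not
arrows. It is not the content of a bang, by the clauses of $\Bang$. It is not the
body of a closure, by maximality. If it is the body of an abstraction, then that
abstraction uses the consuming clause and is live.

2. If some abstraction is live, choose an outermost one. By item 1,
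Lemma~\ref{l:sr-m} applies to it. Otherwise all live binders are closures. Let $P_1$
be an outermost live closure. As long as the argument of $P_k$ contains a live
closure, let $P_{k+1}$ be an outermost such closure. This process ends with a
closure $P_m$ whose argument contains no live binder. The live binders above $P_m$
are $P_1,\dots,P_{m-1}$. Each of them has $P_m$ in its argument, and therefore not
in its scope. So $P_m$ is ready.
\end{proof}

\begin{theorem}[Soundness for System $\Sys$]
\label{t:sound}
If $t$ has a tight derivation with counter $X$, then there is a reduction
$\rho:t\twoheadrightarrow p$ such that $X=\cost(\rho)+\pr(p)$.
\end{theorem}

\begin{proof}
By induction on the number of tokens in $X$. If no binder is live, take the empty
reduction and use Lemma~\ref{l:nolive}. Otherwise, Lemma~\ref{l:progress} gives a
step $t\to t'$, with some token $R_d$, and a tight derivation for $t'$ whose counter
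$X'$ satisfies $X=X'+R_d$. We conclude by the \ih
\end{proof}

\paragraph{{\bf Completeness}}
Unlike subject reduction, subject expansion is exact for every step, at any depth.
We start with the empty reduction.

\begin{lemma}
\label{l:static}
Every term $p$ has a tight derivation with counter $\pr(p)$ in which all types are
constants.
\end{lemma}

\begin{proof}
Give each subterm $r$ of depth $d$ the type $\hd(r)_d$, and each abstraction of
depth $d$ the port $\tn_d$. Use the persistent clauses throughout. All binding
conditions hold by (B1), and each node contributes its token in $\pr(p)$.
\end{proof}

\begin{lemma}[Exact Subject Expansion]
\label{l:se}
Let $t\to t'$ by rule $R$ at depth $d$. If $t'$ has a tight derivation with counter
$X$, then $t$ has a tight derivation with counter $X+R_d$.
\end{lemma}

\begin{proof}
There are two cases, by Remark~\ref{r:der}.
\begin{itemize}
\item $t=\Cc{\Lc{\lambda x.s}\,u}$ and $t'=\Cc{\Lc{s\esub{x}{u}}}$. Let $\tau$ and
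$\pi$ be the types of $s$ and $u$. They have the same fate, of depth $d$, so
$\pi\to\tau$ is a type. Give it to $\lambda x.s$, with port $\pi$, and to the closures
of $\mathtt{L}$. Give the type $\tau$ to the application. Fates and loads are
unchanged. The contribution $\ES(\pi)$ of the closure is replaced by the
contribution $\dB_d+\ES(\pi)$ of the application.

\item $t=\Cc{s\esub{x}{\Lc{\bang u}}}$ and $t'=\Cc{\Lc{s\msub{x}{u}}}$. Let $\tau$ be
the type of $s\msub{x}{u}$ and $F=\fate(\tau)$, which has depth $d$.
Lemma~\ref{l:subst} gives a derivation of type $\tau$ for $s$, whose context assigns
some $M=[\sigma_1,\dots,\sigma_n]$ to $x$, and derivations of
$\Delta_i\vdash^{Y_i}u:\sigma_i$. By Lemma~\ref{l:merge} and~\eqref{e:dissolve},
\[
\Theta\vdash^{\sum_iY_i}u:\fan{\sigma_1,\dots,\sigma_n}{d+1}{d+1}
\qquad\text{with}\qquad \Theta\dis_d^*\textstyle\sum_i\Delta_i .
\]
The consuming clause gives $\bang u$ the type $M_F$. Give this type to the closures of
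$\mathtt{L}$ as well, which does not change their fate. The closure on $x$ has load
$M$ and port $M_F$, so it can be given the type $\tau$ by (B2). It contributes the
new token $R_d$.

Finally, let $y$ be free in $u$. The port of its binder has depth at most $d$. The
load of that binder has changed from some $N+\sum_i\Delta_i(y)$ to $N+\Theta(y)$, so
its binding condition still holds by Lemma~\ref{l:binding}(1). \qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Completeness for System $\Sys$]
\label{t:complete}
For every $\rho:t\twoheadrightarrow p$, the term $t$ has a tight derivation with
counter $\cost(\rho)+\pr(p)$.
\end{theorem}

\begin{proof}
By induction on the length of $\rho$, using Lemmas~\ref{l:static} and~\ref{l:se}.
\end{proof}

Theorems~\ref{t:sound} and~\ref{t:complete} together give the main result.

\begin{theorem}[Exact Bounds for All Reductions]
\label{t:main}
A term $t$ has a tight derivation with counter $X$ if and only if
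$X=\cost(\rho)+\pr(p)$ for some strong reduction $\rho:t\twoheadrightarrow p$.
\end{theorem}

\paragraph{{\bf Shortest, Longest and Weak Reductions}}
Call a tight derivation \emphdef{normal} if its counter has no redex token. Its
\emphdef{length} is the number of step tokens in its counter.

\begin{corollary}
\label{c:strong}
Let $t$ be a term.
\begin{enumerate}
\item The term $t$ reduces to a normal form of size $s$, using $b$ $\dB$-steps, $e_1$
$\sbg$-steps and $e_2$ $\dbg$-steps, iff it has a normal derivation whose counter has
$s$ node tokens and, respectively, $b$, $e_1$ and $e_2$ step tokens of these three
kinds. The equivalence remains true if both clashes in the normal form and clash
tokens in the counter are forbidden.
\item The term $t$ has a normal form iff it has a normal derivation. In that case,
the least length of a normal derivation is the length of the shortest reduction from
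$t$ to normal form.
\item The term $t$ is strongly normalising iff the lengths of its tight derivations
are bounded. In that case, their maximum is the length of the longest reduction
from $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Step tokens and node tokens are distinct, so $\cost(\rho)$ and $\pr(p)$ can be
recovered from their sum. All three items then follow from Theorem~\ref{t:main}.
Item 3 also uses K\"onig's lemma, as $\to$ is finitely branching.
\end{proof}

For instance, the term $q_n$ of the introduction has normal derivations of lengths
$n$ and $2^n-1$.

The equivalence proved for system $\mathcal{E}$ in~\cite[Sec.~5]{BKRV} is obtained by
looking at depth $0$. There, a weakly clash-free normal form is a term with no redex
and no clash at depth $0$. Its weak size counts its abstractions, applications and
derelictions of depth $0$.\footnote{The definition of weak size in~\cite{BKRV} also
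counts closures, whereas the typing rules and proofs there do not. We follow the
typing rules. The other convention is obtained by also counting the tokens $\kes_0$.}

\begin{corollary}
\label{c:weak}
A term weakly reduces, in $b$ $\dB$-steps and $e$ other steps, to a weakly clash-free
normal form of weak size $s$ iff it has a tight derivation whose counter satisfies the
following conditions.
\begin{itemize}
\item Its step tokens are $b$ tokens $\dB_0$ and $e$ tokens among $\sbg_0$ and $\dbg_0$.
\item It has no redex token and no clash token of depth $0$.
\item It has $s$ tokens of the kinds $\kabs_0$, $\kapp_0$ and $\kdr_0$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, since $\rho$ is weak iff all the tokens of $\cost(\rho)$ have
depth $0$.
\end{proof}

\section{Capturing Call-by-Name and Call-by-Value}
\label{s:cbnv}

In this section, \emphdef{$\lambda$-terms} are the terms without $\bang$ and $\der$,
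and \emphdef{values} $v$ are variables and abstractions. \emphdef{Strong CBN} is the
closure under all contexts of $\dB$ and of the substitution rule
$t\esub{x}{u}\mapsto t\msub{x}{u}$. \emphdef{Strong CBV}~\cite{AP12} uses instead the
substitution rule $t\esub{x}{\Lc{v}}\mapsto\Lc{t\msub{x}{v}}$.

\paragraph{{\bf Embeddings}}
We use the embeddings of~\cite{BKRV}:
\[
\begin{array}{rcl@{\qquad}rcl}
\cbn{x}&=&x & \cbv{x}&=&\bang x\\
\cbn{(\lambda x.t)}&=&\lambda x.\cbn{t} &
\cbv{(\lambda x.t)}&=&\bang\lambda x.\cbv{t}\\
\cbn{(t\esub{x}{u})}&=&\cbn{t}\esub{x}{\bang\cbn{u}} &
\cbv{(t\esub{x}{u})}&=&\cbv{t}\esub{x}{\cbv{u}}\\
\cbn{(t\,u)}&=&\cbn{t}\,\bang\cbn{u} &
\cbv{(t\,u)}&=&
\begin{cases}
\Lc{s}\,\cbv{u} & \text{if }\cbv{t}=\Lc{\bang s}\\
\der(\cbv{t})\,\cbv{u} & \text{otherwise.}
\end{cases}
\end{array}
\]
Step-by-step simulations in both directions are established in~\cite{AGK24}, for the
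same CBN embedding and a different CBV one. We only need to preserve the numbers of
steps, and we check this directly.

\begin{theorem}
\label{t:cbnv}
Let $t$ be a $\lambda$-term. It reduces in strong CBN (resp.\ strong CBV) to a normal
form of size $s$, using $b$ $\dB$-steps and $e$ substitution steps, iff $\cbn{t}$
(resp.\ $\cbv{t}$) has a normal derivation with $b$ tokens of kind $\dB$, $e$ tokens of
kind $\sbg$, and $s$ tokens of the kinds $\kabs$, $\kapp$ and $\kes$.
\end{theorem}

\begin{proof}
The CBN embedding commutes with substitution. It maps the $\dB$-redexes and the
closures of $t$ bijectively to the $\dB$-redexes and the $\sbg$-redexes of $\cbn{t}$,
which has no other redex. So the reductions of $t$ and of $\cbn{t}$ correspond step by
step, and Theorem~\ref{t:main} applies.

For CBV, consider the classes of terms
\[
T ::= \bang V \mid H\,T \mid T\esub{x}{T},\qquad
V ::= x \mid \lambda x.T,\qquad
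H ::= V \mid \der T \mid H\esub{x}{T}.
\]
Each class is closed under the substitution of a $V$ for a variable, and hence under
reduction. Let $T^-$ be the $\lambda$-term obtained by deleting all the symbols $\bang$
and $\der$ from $T$. Then $\cbv{t}$ is in class $T$, and $(\cbv{t})^-=t$. Deletion has
the following two properties.
\begin{enumerate}
\item[(i)] It sends $\dB$-steps to $\dB$-steps, $\sbg$-steps to CBV substitution steps,
and $\dbg$-steps to equalities. This is read off the rules, since the content of a bang
is a $V$ and $V^-$ is a value.
\item[(ii)] Every CBV step from $T^-$ is the image of a step from $T$, possibly
preceded by one $\dbg$-step. Indeed, an argument $T_1$ of a closure satisfies
$T_1^-=\Lc{v}$ only if $T_1$ has the form $\mathtt{L}_1\langle\bang V\rangle$. Likewise,
$H^-=\Lc{\lambda x.s}$ only if $H$ has the form
$\mathtt{L}_1\langle\lambda x.T_1\rangle$ or
$\mathtt{L}_1\langle\der\mathtt{L}_2\langle\bang\lambda x.T_1\rangle\rangle$, and one
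$\dbg$-step turns the second form into the first.
\end{enumerate}
By (ii), if $T$ is normal, then so is $T^-$. Conversely, if $T^-$ is normal, then by (i)
only $\dbg$-steps are possible from $T$ and from its reducts. These steps decrease the
size, so they lead to a normal term with the same image. Thus the normalising reductions
of $t$ and of $\cbv{t}$ realise the same pairs $(b,e)$. The corresponding normal forms
have the same abstractions, applications and closures. We conclude by
Theorem~\ref{t:main}.
\end{proof}

\paragraph{{\bf Ordinary $\beta$-Reduction}}
A $\lambda$-term is \emphdef{pure} if it has no closure. A $\beta$-step is a $\dB$-step
followed at once by the substitution it creates, so no duplication can separate the two.
This has a simple counterpart in types. Call a derivation \emphdef{direct} if every
arrow occurring anywhere inside its types has a multiset type as its domain.

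\begin{theorem}
\label{t:beta}
Let $t$ be pure, $n\in\mathbb{N}$, and $P$ a multiset of node tokens. Then $\cbn{t}$ has
a direct tight derivation with $n$ tokens of kind $\dB$ and with node tokens $P$ iff $t$
$\beta$-reduces in exactly $n$ steps to some $p$ with $\pr(\cbn{p})=P$.

In particular, the least number of $\dB$ tokens in a direct normal derivation for
$\cbn{t}$ is the length of the shortest $\beta$-reduction from $t$ to normal form.
\end{theorem}

\begin{proof}
The constructions in Lemmas~\ref{l:merge}--\ref{l:subst}, \ref{l:sr-m}
and~\ref{l:sr-e}, and in the second case of Lemma~\ref{l:se}, introduce no arrow that was
not already present. So they preserve directness.

$\Leftarrow$) By induction on $n$. The derivation of Lemma~\ref{l:static} is direct. A
$\beta$-step is translated to a $\dB$-step followed by an $\sbg$-step on the closure just
created. Expanding the $\sbg$-step by Lemma~\ref{l:se} gives that closure a multiset type
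as its port. Expanding the $\dB$-step then introduces a single new arrow, whose domain is
that port.

$\Rightarrow$) By induction on the number of tokens. If no binder is live, then $n=0$ and
$P=\pr(\cbn{t})$ by Lemma~\ref{l:nolive}. Otherwise, since $\cbn{t}$ has no closure and no
dereliction, the live binders are abstractions. By Lemma~\ref{l:progress}(1), an outermost
one is the left subterm of a redex $(\lambda x.s)\,\bang u$. If $u$ contains a live
abstraction, repeat the choice inside $u$.

This ends with a redex whose abstraction is live, whose argument contains no live binder,
and which is in the scope of no live binder. Fire it by Lemma~\ref{l:sr-m}. By directness,
the resulting closure is live, and hence ready. Fire it by Lemma~\ref{l:sr-e}. We obtain a
direct tight derivation for $\cbn{(t')}$, where $t\to_\beta t'$, with $n-1$ tokens of kind
$\dB$ and node tokens $P$. The \ih\ applies.

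The last assertion follows because $p$ is $\beta$-normal iff $\pr(\cbn{p})$ has no redex
token.
\end{proof}

\section{Conclusion}
\label{s:conclusion}

System $\Sys$ extends the exact bounds of~\cite{BKRV} from weak reduction to all finite
strong reductions of the $\lambda!$-calculus. Fans let a derivation count a step before
or after any duplication. Their levels, together with the binding relation, ensure that
every count obtained in this way is realised by an actual reduction. The same system
measures all normalising reductions in strong CBN and strong CBV, and its direct fragment
measures all $\beta$-reductions.

Each tight derivation measures one reduction, and the shortest and longest lengths are
extrema over derivations. We do not claim an efficient way of finding a minimal one. Also,
our bounds are read from derivations, whereas~\cite{Carvalho18,CPT11,CT16} obtain bounds
for their strategies from denotations alone.

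Two questions remain open. One is whether the set of all reduction lengths of an
application can be recovered from some semantics of its two parts. The other is whether a
more liberal binding relation would measure the sharing of optimal
reduction~\cite{Lamping90}, which goes beyond what term reduction can achieve.

\end{document}
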